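\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ttt}{\mathbf t}
\newcommand{\sr}{\mathsf r}
\newcommand{\sfc}{\mathsf c}
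\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IN}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Symbolic blowups of ladder and Schubert determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symbolic associated graded algebra of a mixed two-sided ladder determinantal ideal is strongly $F$-regular. The same holds for both symbolic blowups of the Schubert determinantal ideal of a $321$-avoiding permutation. Over any field, the symbolic powers of all these ideals have Gr\"obner bases made of products of minors. Finally, we show that these results do not extend to all Schubert determinantal ideals: there is a $4321$-avoiding permutation whose symbolic blowups are neither Noetherian nor $F$-pure.
\end{abstract}

\keywords{Ladder determinantal ideals, matrix Schubert varieties, symbolic powers, blowup algebras, $F$-regularity, Gr\"obner degenerations.}

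\maketitle

\section{Introduction}

Let $X$ be a generic matrix over a field $\kk$. A \emph{ladder} $L\subseteq X$ is the set of entries lying between two staircases. The \emph{mixed ladder determinantal ideal} $I_\ttt(L)$ is generated by minors contained in $L$, whose sizes $\ttt=(t_1,\dots,t_v)$ depend on the region of $L$. The \emph{Schubert determinantal ideal} $I_w$ of a permutation $w$ is generated by minors of the northwest submatrices of $X$. Both kinds of ideals are prime, by work of Gorla \cite{Go} and Fulton \cite{Fu}. This article is about their \emph{symbolic blowups}, namely the symbolic Rees algebra $\R^s(I)=\bigoplus_{n\ge0}I^{(n)}$ and the symbolic associated graded algebra $\gr^s(I)=\bigoplus_{n\ge0}I^{(n)}/I^{(n+1)}$.

Bruns and Conca \cite{BC} found a finite SAGBI basis of $\R^s(I)$ when $I$ is generated by the minors of one size in a ladder. In prime characteristic, De Stefani, Monta\~no and N\'u\~nez-Betancourt \cite[Theorem 6.7]{DMN} proved that both symbolic blowups of $I_t(X)$ are strongly $F$-regular, and Pandey and Varbaro \cite{PV} did so for the generic link of the maximal minors. The work closest to ours is that of De Stefani, Monta\~no, N\'u\~nez-Betancourt, Seccia and Varbaro \cite{DMNSV}. They showed that $\R^s(I_\ttt(L))$ is Noetherian and strongly $F$-regular, and that $\gr^s(I_\ttt(L))$ is $F$-pure. They left open whether $\gr^s(I_\ttt(L))$ is strongly $F$-regular.

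Our first main result answers this question, and it applies to a second family of ideals as well. Recall that a permutation is \emph{$321$-avoiding} (resp.\ \emph{$4321$-avoiding}) if it has no decreasing subsequence of length three (resp.\ four).

\begin{theoremx}[Theorem \ref{thmSFR} and Corollary \ref{corSFR}]\label{A}
Let $\kk$ be an $F$-finite field of characteristic $p>0$. Let $I$ be a mixed ladder determinantal ideal, or the Schubert determinantal ideal of a $321$-avoiding permutation. Then $\R^s(I)$ and $\gr^s(I)$ are strongly $F$-regular, and $\gr^s(I)$ is Gorenstein.
\end{theoremx}

The proof goes through the second family. Escobar, Fink, Rajchgot and Woo showed that mixed ladder determinantal varieties are Kazhdan--Lusztig varieties of $321$-avoiding permutations, as reported by Robichaux \cite{Robi}. We prove the form of this fact that we need in Section \ref{secSlice}. The advantage of Schubert determinantal ideals is that they always have a pivot variable suited to induction.

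We next consider initial ideals. In \cite[Corollary 4.5]{DMNSV}, symbolic powers of $I_\ttt(L)$ are shown to commute with antidiagonal initial ideals under two hypotheses: that a finite SAGBI basis exists, and that $p\gg0$. We remove both hypotheses and give explicit generators. To each minor $\delta$ we attach an integer $e(\delta)$, its \emph{excess} (Setup \ref{setupExcess}).

\begin{theoremx}[Theorem \ref{thmGens}]\label{B}
Let $\kk$ be any field, let $I$ be as in Theorem \ref{A}, and let $\prec$ be an antidiagonal term order. For every $n$, the products of minors $\delta_1\cdots\delta_m$ with $\sum e(\delta_i)\ge n$ form a Gr\"obner basis of $I^{(n)}$, and $\IN_\prec(I^{(n)})=\IN_\prec(I)^{(n)}$.
\end{theoremx}

The same two hypotheses appear in the general criterion \cite[Proposition 2.4]{DMNSV}, and they are unnecessary there too. In fact, a single squarefree monomial forces the symbolic Rees algebra to be strongly $F$-regular.

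\begin{theoremx}[Theorem \ref{thmGeneral}]\label{C}
Let $P$ be a homogeneous prime of height $h$ in a polynomial ring over an $F$-finite field of characteristic $p>0$. Suppose that $\IN_\prec(P^{(h)})$ contains a squarefree monomial for some term order $\prec$. Then $\IN_\prec(P^{(n)})=\IN_\prec(P)^{(n)}$ for all $n$, the algebra $\R^s(P)$ is Noetherian and strongly $F$-regular, and $\gr^s(P)$ is Gorenstein.
\end{theoremx}

Since all matrix Schubert varieties are strongly $F$-regular, one may hope that Theorem \ref{A} holds for every permutation. Our last result shows that this is false, and that $321$ cannot even be replaced by $4321$.

\begin{theoremx}[Theorem \ref{thmCounter}]\label{D}
Consider the $4321$-avoiding permutation
\[
w=[1,\ 33,\dots,47,\ 17,\ 49,\dots,63,\ 2,\dots,16,\ 48,\ 64,\ 66,\ 67,\ 18,\dots,32,\ 65,\ 68]\in S_{68}.
\]
Over any field, neither $\R^s(I_w)$ nor $\gr^s(I_w)$ is Noetherian. Over an $F$-finite field of any positive characteristic, neither of them is $F$-pure.
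\end{theoremx}

Like Roberts' example of a non-Noetherian symbolic Rees algebra \cite{Rob}, ours rests on Nagata's theorem on generic points of the plane \cite{Na}. Reduction to a blown-up surface is also the strategy of Castravet and Tevelev \cite{CT}. In our case the points come from the eigenvectors of a product of matrices of indeterminates and their inverses. We do not determine exactly which permutations have Noetherian symbolic blowups.

\section{Background}

This section fixes notation and states the known results that we use.

\subsection{Symbolic blowups}

Let $I$ be a radical ideal of a regular domain $R$, and set $I^{(n)}=R$ for $n\le0$. Besides $\R^s(I)=\bigoplus_{n\ge 0}I^{(n)}T^n$, we use the extended algebra
\[
\E(I)=\bigoplus_{n\in\ZZ}I^{(n)}T^n\subseteq R[T,T^{-1}],\qquad\text{which satisfies}\qquad \gr^s(I)=\E(I)/(T^{-1}).
\]
If $P$ is prime, then $\gr^s(P)$ is a domain, because it embeds in the associated graded ring of $R_P$. We write $\ord_P$ for the valuation given by $\ord_P(g)=\sup\{n\mid g\in P^{(n)}\}$.

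\begin{remark}\label{remBasic}
Let $P\subseteq R$ be prime.
\begin{enumerate}
\item If $R\to S$ is flat and $PS$ is prime, then $P^{(n)}S=(PS)^{(n)}$. So the three algebras of $PS$ arise from those of $P$ by applying $-\otimes_RS$.
\item If $z$ is a new variable, then $(P,z)^{(n)}=\sum_i P^{(n-i)}z^iR[z]$. Hence $\gr^s(P,z)$ is a polynomial ring in one variable over $\gr^s(P)$.
\item $\R^s(P)$ is the degree zero part of the polynomial ring $\E(P)[U]$, where $\deg T=1$ and $\deg U=-1$. In particular it is a direct summand of $\E(P)[U]$.
\end{enumerate}
\end{remark}

\subsection{Methods in prime characteristic}

We refer to \cite{HH,MP} for the definitions and for the following facts. For $F$-finite Noetherian domains, strong $F$-regularity passes to localizations and direct summands, and it ascends along smooth maps. An $F$-finite Gorenstein $F$-rational domain is strongly $F$-regular. An additive map $\Phi$ is \emph{$p^{-1}$-linear} if $\Phi(a^pb)=a\Phi(b)$ for all $a,b$.

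\begin{theorem}[{\cite[Theorem 3.3]{HH}}]\label{thmHH}
Let $G$ be an $F$-finite Noetherian domain and $x\in G$. If $G_x$ is strongly $F$-regular and some $p^{-1}$-linear map $G\to G$ sends $x$ to $1$, then $G$ is strongly $F$-regular.
\end{theorem}

\begin{remark}\label{remPure}
We also use $F$-purity, that is, purity of the Frobenius map, for rings that may not be Noetherian. It passes to localizations and to pure subrings. It ascends along smooth maps, since their relative Frobenius is faithfully flat. Being Noetherian has the same three permanence properties. In an $F$-pure ring, $a^q\in(b^q)$ with $q=p^e$ implies $a\in(b)$.
\end{remark}

Let $R$ be a polynomial ring of characteristic $p$, let $P$ be a prime of height $h$, and let $f\in P^{(h)}$. For $q=p^e$ and $n\ge0$ we have
\begin{equation}\label{eqFrob}
f^{q-1}P^{(nq+1)}\subseteq P^{(nq+1+h(q-1))}\subseteq \big(P^{(n+1)}\big)^{[q]}.
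\end{equation}
Indeed, the last ideal is $P$-primary, and in $R_P$ the inclusion is the pigeonhole principle. This inclusion underlies the theory of symbolic $F$-splitting \cite{DMN}.

\subsection{Ladder and Schubert determinantal ideals}

Let $X=(x_{i,j})$ be a generic $k\times\ell$ matrix. We write $X^{[b,d]}_{[c,a]}$ for the submatrix with rows $b,\dots,d$ and columns $c,\dots,a$, and $X_{i\times j}$ for the northwest $i\times j$ submatrix.

\begin{definition}\label{defLadder}
A \emph{ladder} is a set $L=\{x_{i,j}\mid \lambda_i\le j\le\rho_i\}$, where $(\lambda_i)$ and $(\rho_i)$ are weakly increasing sequences in $\{1,\dots,\ell\}$ with $\lambda_i\le\rho_i$. Fix distinct \emph{lower-outside corners} $x_{d_u,c_u}\in L$, for $1\le u\le v$, with $(d_u)$ and $(c_u)$ weakly increasing. We require that $x_{d_u+1,c_u}\notin L$ or $x_{d_u,c_u-1}\notin L$ for each $u$, and that the subladders $L_u=\{x_{i,j}\in L\mid i\le d_u,\ j\ge c_u\}$ cover $L$. For $\ttt\in\ZZ_{>0}^v$, the \emph{mixed ladder determinantal ideal} is
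\[
I_\ttt(L)=I_{t_1}(L_1)+\dots+I_{t_v}(L_v)\subseteq\kk[L],
\]
where $I_t(L_u)$ is generated by the $t$-minors contained in $L_u$. As in \cite{Go,DMNSV}, we discard superfluous entries and corners.
\end{definition}

\begin{definition}
Let $k=\ell=N$ and $w\in S_N$, and set $r_w(i,j)=\#\{a\le i\mid w(a)\le j\}$. The \emph{Schubert determinantal ideal} of $w$ is $I_w=\sum_{i,j}I_{r_w(i,j)+1}(X_{i\times j})\subseteq\kk[X]$.
\end{definition}

The ranks of the northwest submatrices of an invertible matrix over a field are given by $r_w$ for a unique $w$. If $r_{w'}\ge r_w$ and $w'\ne w$, then $I_{w'}\subsetneq I_w$.

An \emph{antidiagonal} of $L$ is a sequence $C=(y_1,\dots,y_s)$ of entries of $L$, each strictly above and strictly to the right of the previous one. The square submatrix with antidiagonal $C$ lies in $L$, and we write $\delta_C$ for its determinant. A term order is \emph{antidiagonal} if the initial monomial of every $\delta_C$ is $y_1\cdots y_s$.

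\begin{theorem}[{\cite[Theorems 1.10 and 1.18]{Go}, \cite[Proposition 3.3]{Fu}, \cite[Theorem B]{KM}}]\label{thmKnown}
The ideals $I_\ttt(L)$ and $I_w$ are prime, and their defining minors form Gr\"obner bases for every antidiagonal term order.
\end{theorem}

Gorla works with one antidiagonal order over an algebraically closed field. The general case follows by extending scalars and comparing Hilbert functions.

\section{Symbolic powers and initial ideals}

In this section we prove Theorems \ref{B} and \ref{C}.

\begin{setup}\label{setupIn}
Let $R=\kk[x_1,\dots,x_d]$ be standard graded, with a term order $\prec$, and write $\IN=\IN_\prec$. Let $P\subseteq R$ be a homogeneous prime of height $h$.
\end{setup}

If $\IN(P)$ is radical, then $x^a\in\IN(P)^{(n)}$ if and only if $\sum_{x_i\in Q}a_i\ge n$ for every set of variables $Q$ with $\IN(P)\subseteq(Q)$. The next lemma is due to Sullivant \cite[Proposition 5.1]{Su}. We include a proof that works over any field.

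\begin{lemma}\label{lemSull}
Assume Setup \ref{setupIn}. If $\IN(P)$ is radical, then $\IN(P^{(n)})\subseteq\IN(P)^{(n)}$ for all $n$.
\end{lemma}

\begin{proof}
Let $g\in P^{(n)}$ have initial monomial $x^a$, and let $\IN(P)\subseteq(Q)$. Let $x^b$ be the part of $x^a$ in the variables of $Q$. If $|b|<n$, then the divided power derivative $\partial^{(b)}g$ lies in $P$. Its initial monomial is $x^{a-b}\notin(Q)$, a contradiction.
\end{proof}

\begin{proposition}\label{propSagbi}
Assume Setup \ref{setupIn}. Suppose that $\IN(P)$ is radical and $\IN(P^{(n)})=\IN(P)^{(n)}$ for all $n$. Then $\R^s(P)$ and $\gr^s(P)$ are finitely generated $\kk$-algebras, and $\gr^s(P)$ is Gorenstein. If $\kk$ is $F$-finite of characteristic $p>0$, then $\R^s(P)$ is strongly $F$-regular.
\end{proposition}

\begin{proof}
View $\E(P)$ as a subalgebra of the polynomial ring $\kk[x_1T,\dots,x_dT,T^{-1}]$. For a term order extending $\prec$, its initial algebra is $\E(\IN(P))$. This is the semigroup ring of the lattice points of a rational polyhedral cone, so it is finitely generated and normal. By \cite[Corollary 2.3]{CHV}, $\E(P)$ is then finitely generated and Cohen--Macaulay, and it is $F$-rational in characteristic $p$.

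The element $T^{-1}\in\E(P)$ is prime, and inverting it gives $R[T,T^{-1}]$. By Nagata's criterion, $\E(P)$ is factorial. Being Cohen--Macaulay, it is Gorenstein \cite[Corollary 3.3.19]{BH}, and so is $\gr^s(P)$. In characteristic $p$ it follows that $\E(P)$ is strongly $F$-regular. The claims on $\R^s(P)$ now follow from Remark \ref{remBasic}(3).
\end{proof}

In the next theorem, the radicality of $\IN(P)$ is due to Koley and Varbaro \cite[Theorem 3.13]{KV}, and the implication \eqref{eqRoot} is the $F$-splitting of the initial filtration from \cite[Proposition 7.5]{DMN}. The new step is the induction that follows it.

\begin{theorem}\label{thmGeneral}
Assume Setup \ref{setupIn} with $\kk$ of characteristic $p>0$. If $\IN(P^{(h)})$ contains a squarefree monomial, then $\IN(P)$ is radical and $\IN(P^{(n)})=\IN(P)^{(n)}$ for all $n$. Hence the conclusions of Proposition \ref{propSagbi} hold.
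\end{theorem}

\begin{proof}
Set $J_n=\IN(P^{(n)})$, so that $J_mJ_n\subseteq J_{m+n}$. Choose $f\in P^{(h)}$ with $\IN(f)=x_1\cdots x_d$. Initial ideals commute with Frobenius powers, so \eqref{eqFrob} gives $(x_1\cdots x_d)^{q-1}J_{nq+1}\subseteq J_{n+1}^{[q]}$. Therefore, for $q=p^e$ and $n\ge0$,
\begin{equation}\label{eqRoot}
x^{qa}\in J_{nq+1}\ \Longrightarrow\ x^a\in J_{n+1}.
\end{equation}
The case $n=0$ shows that $J_1$ is radical.

By Lemma \ref{lemSull}, it remains to show that $x^a\in J_1^{(n)}$ implies $x^a\in J_n$. We use induction on $n$, the case $n=0$ being clear. Let $n\ge1$ and let $A$ be the support of $a$. For $i\in A$ we have $x^a/x_i\in J_1^{(n-1)}=J_{n-1}$, and in particular $x^a\in J_{n-1}$. Also $\prod_{i\in A}x_i\in J_1$, since $J_1$ is radical. For $q\ge|A|$ we obtain
\[
x^{qa}=\Big(\prod_{i\in A}x_i\Big)\Big(\prod_{i\in A}\frac{x^a}{x_i}\Big)(x^a)^{q-|A|}\in J_{1+(n-1)q}.
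\]
Thus $x^a\in J_n$ by \eqref{eqRoot}.
\end{proof}

For our two families of ideals we can describe the symbolic powers explicitly, over any field.

\begin{setup}\label{setupExcess}
Let $\kk$ be a field. We consider an ideal $I\subseteq R=\kk[L]$ and functions $\alpha,\beta\colon L\to\NN$ of one of the following two kinds.
\begin{enumerate}
\item $I=I_\ttt(L)$, with $\alpha(x)=\min\{t_u-1\mid x\in L_u\}$ and $\beta=0$.
\item $L=X$ and $I=I_w$ for a $321$-avoiding permutation $w$, with
\[
\alpha(x_{i,j})=\#\{a\le i\mid w(a)\le a\}\qquad\text{and}\qquad \beta(x_{i,j})=\#\{b\le j\mid w^{-1}(b)<b\}.
\]
\end{enumerate}
The \emph{excess} of an antidiagonal $C=(y_1,\dots,y_s)$, or of the minor $\delta_C$, is
\[
e(C)=e(\delta_C)=s-\alpha(y_1)-\beta(y_s).
\]
\end{setup}

\begin{lemma}\label{lemExcess}
Assume Setup \ref{setupExcess}. The minors of positive excess form a Gr\"obner basis of $I$ for every antidiagonal order, and $\delta_C\in I^{(e(C))}$ for every $C$.
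\end{lemma}

\begin{proof}
By Theorem \ref{thmKnown}, it suffices to check two things: the defining minors have positive excess, and the submatrix of $\delta_C$ has corank at least $e(C)$ over the residue field of $R_I$. In case (1) both are clear, because $\delta_C$ lies in $L_u$ if and only if $y_1$ does.

In case (2), write $\alpha=\alpha(x_{i,j})$ and $\beta=\beta(x_{i,j})$. Since $w$ avoids $321$, it is increasing on $\{a\mid w(a)>a\}$ and on $\{a\mid w(a)\le a\}$. Counting these two parts separately gives
\[
r_w(i,j)=\min\{i-\alpha,\beta\}+\min\{\alpha,j-\beta\}.
\]
The first minimum equals $\beta$ if $i\ge j$, and the second equals $\alpha$ if $i\le j$. Hence $r_w(i,j)=\min\{i,j,\alpha+\beta\}$. Now let $i$ and $j$ be the last row and the last column of an $s$-minor $\delta_C$. Then $s\le\min\{i,j\}$ and $e(C)=s-\alpha-\beta$. So $e(C)>0$ if and only if $s>r_w(i,j)$, and in that case $e(C)=s-r_w(i,j)$. Both claims follow.
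\end{proof}

The combinatorial input is a min-max argument, modeled on Frank's proof of the Greene--Kleitman theorem \cite{Fr}.

\begin{lemma}\label{lemFlow}
Assume Setup \ref{setupExcess} and let $m\in\NN^L$. There are antidiagonals $C_1,\dots,C_g$ of positive excess, which together use each $x\in L$ at most $m_x$ times, and a set $Q\subseteq L$ meeting every antidiagonal of positive excess, such that $\sum_ie(C_i)\ge\sum_{x\in Q}m_x$.
\end{lemma}

\begin{proof}
Form a directed graph with one vertex $o$ and with vertices $x^-,x^+$ for each $x\in L$. Its arcs are:
\begin{itemize}
\item $x^-\to x^+$, with gain $1$ and capacity $m_x$;
\item $o\to x^-$, with gain $-\alpha(x)$, and $x^+\to o$, with gain $-\beta(x)$;
\item $x^+\to y^-$, with gain $0$, whenever $(x,y)$ is an antidiagonal.
\end{itemize}
Only the arcs of the first kind have a capacity. The directed cycles correspond to the antidiagonals $C$, and the gain of such a cycle is $e(C)$.

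Maximizing the gain of a circulation is a bounded linear program with a totally unimodular matrix. So it and its dual have integral optimal solutions \cite[Chapter 19]{Sch}. The primal solution decomposes into cycles $C_i$, and we discard those with $e(C_i)\le 0$. The dual solution consists of a potential on the vertices and integers $z_x\ge0$ with $\sum_xm_xz_x\le\sum_ie(C_i)$. Adding the dual inequalities along a cycle cancels the potential and gives $e(C)\le\sum_{x\in C}z_x$. Thus $Q=\{x\mid z_x>0\}$ has the required properties.
\end{proof}

\begin{theorem}\label{thmGens}
Assume Setup \ref{setupExcess} and let $\prec$ be antidiagonal. For every $n\ge1$, the products of minors whose excesses add up to at least $n$ form a Gr\"obner basis of $I^{(n)}$, and $\IN(I^{(n)})=\IN(I)^{(n)}$. In particular, the conclusions of Proposition \ref{propSagbi} hold for $I$.
\end{theorem}

\begin{proof}
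By Lemma \ref{lemExcess}, these products lie in $I^{(n)}$ and $\IN(I)$ is radical. Let $x^m\in\IN(I)^{(n)}$, and choose $C_i$ and $Q$ as in Lemma \ref{lemFlow}. Since $\IN(I)\subseteq(Q)$, we have $\sum_ie(C_i)\ge\sum_{x\in Q}m_x\ge n$. So $\prod_i\delta_{C_i}$ is one of our products, and its initial monomial divides $x^m$. Lemma \ref{lemSull} finishes the proof.
\end{proof}

\section{Ladders as slices}\label{secSlice}

In this section we realize ideals of minors in a ladder as slices of Schubert determinantal ideals. The construction is the Kazhdan--Lusztig slice \cite[Lemma A.4]{KL} in the coordinates of Woo and Yong \cite{WY}; see also \cite{Robi}.

\begin{setup}\label{setupSlice}
Let $L$ be a ladder in a $k\times\ell$ matrix and set $N=k+\ell$. We shuffle the two ordered lists of symbols $\sr_1,\dots,\sr_k$ and $\sfc_1,\dots,\sfc_\ell$ in two ways:
\[
\sr_i<_1\sfc_j\iff j\ge\lambda_i,\qquad\qquad \sfc_j<_2\sr_i\iff j\le\rho_i.
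\]
Let $Z$ be the $N\times N$ matrix whose rows and columns are indexed by these symbols, ordered by $<_1$ and $<_2$ respectively. It has $1$ in each position $(\sigma,\sigma)$, it has $x_{i,j}$ in position $(\sr_i,\sfc_j)$ for $x_{i,j}\in L$, and it is zero elsewhere. Note that $\det Z=\pm1$. Let $B_-$ and $B_+$ be the groups of invertible lower and upper triangular matrices. Let $Y$ be a generic $N\times N$ matrix, and consider
\[
\mu\colon B_-\times\Aff^L\times B_+\to\operatorname{Spec}\kk[Y],\qquad (b,z,b')\mapsto b\,Z(z)\,b'.
\]
We write $\cO$ for the coordinate ring of the source.
\end{setup}

We call $(d,c)$ a \emph{lower cut} if $\{\sr_1,\dots,\sr_d,\sfc_1,\dots,\sfc_{c-1}\}$ is an initial segment for $<_1$. We call $(b,a)$ an \emph{upper cut} if $\{\sr_1,\dots,\sr_{b-1},\sfc_1,\dots,\sfc_a\}$ is an initial segment for $<_2$. For such cuts, $X^{[b,d]}_{[c,a]}$ is contained in $L$. The columns $\sr_i$ and the rows $\sfc_j$ of $Z$ are unit vectors, and expanding along them gives, for $t\ge1$,
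\begin{equation}\label{eqCut}
I_{t+(b-1)+(c-1)}\big(Z_{(d+c-1)\times(b+a-1)}\big)=I_t\big(X^{[b,d]}_{[c,a]}\big).
\end{equation}
Both sides are zero if $b>d$ or $c>a$.

\begin{lemma}\label{lemSlice}
Assume Setup \ref{setupSlice}. Let $J$ be a sum of ideals of the form $I_t(Y_{i\times j})$. Suppose that the ideal of $\kk[L]$ obtained from $J$ by substituting $Z$ for $Y$ has prime radical $P$. Let $w\in S_N$ record the northwest ranks of $Z$ over the fraction field of $\kk[L]/P$. Then $I_w$ is a minimal prime of $J$, and
\[
\gr^s(I_w)\otimes_{\kk[Y]}\cO\ \cong\ \gr^s(P)\otimes_\kk\kk[B_-\times B_+].
\]
This ring is smooth over $\gr^s(I_w)$ and contains $\gr^s(P)$ as a direct summand. The same holds for $\R^s$.
\end{lemma}

\begin{proof}
We first show that $\mu$ is smooth. At $(1,0,1)$, the tangent directions of $B_-$ and $B_+$ span the matrix positions weakly below, or weakly to the right of, an entry $1$ of $Z(0)$. The other positions are the $(\sigma,\tau)$ with $\sigma<_1\tau$ and $\tau<_2\sigma$. These are exactly the positions of the variables of $L$. So $\mu$ is smooth at $(1,0,1)$. The smooth locus is open and stable under $B_-\times B_+$. It is also stable under $z\mapsto sz$, which amounts to multiplying the rows $\sr_i$ by $s$ and the columns $\sr_i$ by $s^{-1}$. Hence $\mu$ is smooth everywhere.

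The ideals $I_t(Y_{i\times j})$ are stable under $B_-\times B_+$, so $\sqrt{J\cO}=P\cO$. By the choice of $w$ we have $J\subseteq I_w$ and $I_w\cO\subseteq P\cO$. The ideal $I_w\cO$ is radical because $\mu$ is smooth, so $I_w\cO=P\cO$. By going down, this prime contracts to $I_w$, and $I_w$ is minimal over $J$. The rest follows from Remark \ref{remBasic}(1).
\end{proof}

\begin{proposition}\label{propLadder}
For every mixed ladder determinantal ideal $P=I_\ttt(L)$, there is an ideal $J$ as in Lemma \ref{lemSlice} for which $w$ is $321$-avoiding.
\end{proposition}

\begin{proof}
Each lower-outside corner gives a lower cut $(d_u,c_u)$, and each $(b,\rho_b)$ is an upper cut. Hence $P$ is the sum of the ideals $I_{t_u}(X^{[b,d_u]}_{[c_u,a]})$, over all $u$ and all upper cuts $(b,a)$. Put $\phi(d_u+c_u-1)=c_u+t_u-2$, and $\phi=\infty$ at all other arguments. Put $\psi(b+a-1)=b-1$ for every upper cut $(b,a)$. By \eqref{eqCut}, the ideal
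\[
J=\sum_{i,j}I_{\phi(i)+\psi(j)+1}(Y_{i\times j})
\]
specializes to $P$. By Lemma \ref{lemSlice}, the function $r_w$ is maximal among the rank functions of permutations that are bounded by $\phi(i)+\psi(j)$.

Suppose that $a<b<c$ and $w(a)>w(b)>w(c)$. Swapping $w(a)$ and $w(b)$ raises $r_w$ by one on the region $a\le i<b$, $w(b)\le j<w(a)$, and changes nothing else. By maximality, $r_w(i,j)=\phi(i)+\psi(j)$ at some point of this region. In the same way, $r_w(i',j')=\phi(i')+\psi(j')$ for some $i'\ge b$ and $j'<w(b)$. Then
\[
r_w(i',j)+r_w(i,j')-r_w(i,j)-r_w(i',j')\le0.
\]
But the left side counts the points $(s,w(s))$ with $i<s\le i'$ and $j'<w(s)\le j$, and $(b,w(b))$ is one of them. This is a contradiction.
\end{proof}

\section{Strong $F$-regularity}

We now prove Theorem \ref{A}. The argument follows the scheme of \cite[Theorem 6.7]{DMN} and \cite[Theorem 4.7]{DMNSV}: we invert one variable, and we split along it. For the graded algebra, the splitting must come from an element of $I^{(h)}$, whereas \cite{DMNSV} uses an element of $I^{(h-1)}$. Theorem \ref{thmGens} supplies such an element.

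\begin{theorem}\label{thmSFR}
Let $\kk$ be an $F$-finite field of characteristic $p>0$, and let $w\in S_N$ be $321$-avoiding. Then $G=\gr^s(I_w)$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
By Theorem \ref{thmGens}, $G$ is a finitely generated domain. We use induction on $N$. If $I_w=0$, and in particular if $N=1$, then $G=R=\kk[X]$. Otherwise let $h$ be the height of $I_w$, and set $c=w(1)$ and $x=x_{1,c}$. We verify the hypotheses of Theorem \ref{thmHH} for $x$, viewed in $G_0=R/I_w$.

\emph{Step 1: $G_x$ is strongly $F$-regular.} Let $X'$ be the matrix with entries $x_{i,j}-x_{i,c}x_{1,j}/x$, for $i\ne1$ and $j\ne c$. These entries, together with the first row and the $c$-th column of $X$, are coordinates on $\operatorname{Spec}R_x$. Let $w'\in S_{N-1}$ be obtained by deleting row $1$ and column $c$ from the matrix of $w$. It is again $321$-avoiding.

The ideal $I_w$ contains $x_{1,1},\dots,x_{1,c-1}$. Modulo these variables, we can use $x$ to clear the rest of its row and column. These operations preserve the ideals of minors of all northwest submatrices. Therefore
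\[
I_wR_x=(x_{1,1},\dots,x_{1,c-1})+I_{w'}(X')R_x.
\]
By Remark \ref{remBasic}, $G_x$ is a localization of a polynomial ring over $\gr^s(I_{w'})$. So it is strongly $F$-regular by induction.

\emph{Step 2: $x$ divides no minimal generator of $\IN(I_w)$, for an antidiagonal order.} Let $C$ be an antidiagonal of $X_{i\times j}$ of length $s>r_w(i,j)$ that contains $x$. Then $j\ge c$, so $r_w(i,c-1)\le r_w(i,j)-1<s-1$. The other $s-1$ entries of $C$ form an antidiagonal of $X_{i\times(c-1)}$. Their product therefore already lies in $\IN(I_w)$.

\emph{Step 3: the splitting.} By Step 2, each minimal prime of $\IN(I_w)$ is generated by at least $h$ variables, all different from $x$. So the product of all the variables other than $x$ lies in $\IN(I_w)^{(h)}$. By Theorem \ref{thmGens}, it is the initial term of a homogeneous $f\in I_w^{(h)}$.

Fix a $p^{-1}$-linear map $\kk\to\kk$ sending $1$ to $1$. Extend it to the $p^{-1}$-linear map $\Tr\colon R\to R$ that sends $\prod x_{i,j}^{p-1}$ to $1$ and kills the other monomials with all exponents less than $p$. Define
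\[
\varphi(g)=\Tr(x^{p-2}f^{p-1}g).
\]
The form $(xf)^{p-1}$ has initial term $\prod x_{i,j}^{p-1}$, so $\varphi(x)=1$. By \eqref{eqFrob} we have $\varphi(I_w^{(np+1)})\subseteq I_w^{(n+1)}$ for all $n\ge 0$, and hence also $\varphi(I_w^{(np)})\subseteq I_w^{(n)}$. Thus $\varphi$ induces maps $G_{np}\to G_n$. Extending them by zero on the components $G_m$ with $p\nmid m$ gives a $p^{-1}$-linear map $G\to G$ that sends $x$ to $1$.
\end{proof}

\begin{corollary}\label{corSFR}
Assume Setup \ref{setupExcess}. Then $\gr^s(I)$ is Gorenstein. The algebras $\R^s(I)$ and $\gr^s(I)$ are strongly $F$-regular if $\kk$ is $F$-finite of characteristic $p>0$, and they have rational singularities if $\kk$ has characteristic zero.
\end{corollary}

\begin{proof}
The Gorenstein property, and the claim on $\R^s(I)$ in characteristic $p$, are part of Theorem \ref{thmGens}. By Proposition \ref{propLadder} and Lemma \ref{lemSlice}, $\gr^s(I_\ttt(L))$ is a direct summand of a domain that is smooth over $\gr^s(I_w)$, for some $321$-avoiding $w$. So Theorem \ref{thmSFR} covers both families.

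For characteristic zero, let $\E_\ZZ=\ZZ[L][T^{-1},\,\delta T^{e(\delta)}]$, where $\delta$ runs over the minors in $L$. By Theorem \ref{thmGens}, the image of $\E_\ZZ\otimes\kk$ in $R[T,T^{-1}]$ is $\E(I)$, and its bigraded Hilbert function does not depend on $\kk$. So every bigraded component of $\ZZ[L][T,T^{-1}]/\E_\ZZ$ is free, and $\E_\ZZ\otimes\kk=\E(I)$ for every field $\kk$. Thus $\R^s(I)$ and $\gr^s(I)$ have models over $\ZZ$ whose reductions modulo all primes are strongly $F$-regular. By Smith's theorem \cite{Sm1}, they have rational singularities.
\end{proof}

\section{A Schubert determinantal ideal with non-Noetherian symbolic blowups}

The goal of this section is Theorem \ref{D}. We construct a slice whose symbolic blowups, after a localization and an \'etale extension, have those of $r$ generic points of $\PP^2$ as direct summands.

\begin{setup}\label{setupCounter}
Fix $r\ge2$. Let $L$ be the ladder
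\[
\begin{pmatrix}A_1&A_2&\\ A_3&A_4&\\ &A_5&y\end{pmatrix},
\]
where $A_1,\dots,A_4$ have size $r\times r$, the block $A_5$ has size $3\times r$, and $y$ has size $3\times1$. Let $V\subseteq\Aff^L$ be the locus where each of the three block rows and each of the first two block columns has rank at most one. On $V$, each block is a scalar times a column vector attached to its block row, times a row vector attached to its block column. So the ideal $P\subseteq R=\kk[L]$ of $V$ is the kernel of a monomial map. It is prime, and stays prime under field extensions.
\end{setup}

\begin{lemma}\label{lemPerm}
Assume Setup \ref{setupCounter}. Then Lemma \ref{lemSlice} applies to $P$, with the $4321$-avoiding permutation
\begin{multline*}
w_r=[1,\ 2r+1,\dots,3r-1,\ \ r+1,\ 3r+1,\dots,4r-1,\ \ 2,\dots,r,\ 3r,\\
4r,\ 4r+2,\ 4r+3,\ \ r+2,\dots,2r,\ 4r+1,\ \ 4r+4]\in S_{4r+4}.
\end{multline*}
\end{lemma}

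\begin{proof}
The five rectangles defining $V$ are bounded by the lower cuts $(r,1)$, $(2r,1)$, $(2r+3,r+1)$ and the upper cuts $(1,r)$, $(1,2r)$, $(r+1,2r)$, $(2r+1,2r+1)$. So \eqref{eqCut} provides the ideal $J$. Writing $\mathbf 1$ for identity blocks, we have
\[
Z=\begin{pmatrix}
A_1&A_2&\mathbf 1&0&0&0\\
A_3&A_4&0&\mathbf 1&0&0\\
\mathbf 1&0&0&0&0&0\\
0&A_5&0&0&y&\mathbf 1\\
0&\mathbf 1&0&0&0&0\\
0&0&0&0&1&0
\end{pmatrix}.
\]
At the generic point of $V$, reduce each row by the rows above it, and record the new pivot column.

In block rows $1$, $2$ and $4$, the first row has its pivot in column $1$, $r+1$ and $4r$, respectively. Subtracting multiples of it kills the rank one part of the other rows of its block. Their pivots are then the first $r-1$, $r-1$ and $2$ columns of the identity block in that block row. In block rows $3$ and $5$, the first $r-1$ rows take the remaining columns of block columns $1$ and $2$. The last rows of these two blocks have pivots $3r$ and $4r+1$. The last row of $Z$ has pivot $4r+4$. This gives $w_r$. (As a check, $w_r$ has $4r^2-r-1$ inversions, which is the height of $P$.)

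Finally, $w_r$ is the union of three increasing subsequences: $(r+1,3r,4r+1)$, the sequence $(2,\dots,r,r+2,\dots,2r)$, and the remaining values. So it avoids $4321$.
\end{proof}

We now diagonalize the blocks simultaneously. Let $\cB$ be the variety of tuples $(g_1,g_2,h_1,h_2,\Lambda,W)$ satisfying the following conditions:
\begin{itemize}
\item $g_1,g_2,h_1,h_2\in\GL_r$, and all entries in the first row of $g_1$ and in the first column of $h_1$ are equal to $1$;
\item $\Lambda$ is an invertible diagonal $r\times r$ matrix with distinct diagonal entries;
\item $W$ is a $3\times r$ matrix, with columns $W_1,\dots,W_r$.
\end{itemize}
With $C=\diag(c_1,\dots,c_r)$, define $\pi\colon\cB\times\Aff^r\times\Aff^3\to\Aff^L$ by keeping $y$ and setting
\begin{equation}\label{eqPi}
A_1=g_1Ch_1,\quad A_2=g_1Ch_2,\quad A_3=g_2\Lambda Ch_1,\quad A_4=g_2Ch_2,\quad A_5=WCh_2.
\end{equation}
The group $S_r$ permutes the columns of $g_1,g_2,W$, the rows of $h_1,h_2$, and the diagonal entries of $\Lambda$ and $C$. The map $\pi$ is invariant under this action.

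Let $K'=\kk(\cB)$ and $K=(K')^{S_r}$. Let $\fp_i\subseteq K'[y]$ be the ideal of the point $[W_i]\in\PP^2_{K'}$, and put $\fa=\fp_1\cap\dots\cap\fp_r$. These $r$ points are independent generic points. Set $S'=K'[c_1^{\pm1},\dots,c_r^{\pm1},y]$.

\begin{lemma}\label{lemTorsor}
Via $\pi^*$, the ring $S=(S')^{S_r}$ is a localization of $R$, and $\det A_1$ is a unit in it.
\end{lemma}

\begin{proof}
Suppose that $C$ is invertible. Then \eqref{eqPi} gives
\[
H:=A_2A_4^{-1}A_3A_1^{-1}=g_1\Lambda g_1^{-1}.
\]
Conversely, take a point of $\Aff^L$ at which $A_1,\dots,A_4$ are invertible and $H$ has distinct eigenvalues, and order the eigenvalues. If the eigenvectors have nonzero first coordinates, they determine $g_1$. The first column of $g_1^{-1}A_1$ is then $(c_1,\dots,c_r)$. If no $c_i$ vanishes, the equations for $A_1,A_2,A_4,A_5$ determine $h_1,h_2,g_2,W$, and the equation for $A_3$ holds automatically.

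So $\pi$ makes $\cB\times\mathbb G_m^r\times\Aff^3$ an $S_r$-torsor over an open subset $\Omega\subseteq\Aff^L$. This open set is affine, so $\kk[\Omega]$ is a localization of the factorial ring $R$. The ring $S$ is obtained from $\kk[\Omega]$ by inverting the nonzero invariant functions on $\cB$.
\end{proof}

Let $\nu_i$ be the order valuation of the linear prime $(c_j\mid j\ne i)+\fp_i$ of $K'[c_1,\dots,c_r,y]$. The group $S_r$ permutes $\nu_1,\dots,\nu_r$ transitively. The next lemma is the main point of the construction.

\begin{lemma}\label{lemOrder}
For every nonzero $g\in R$ and every $i$, we have $\nu_i(\pi^*g)=\ord_P(g)$.
\end{lemma}

\begin{proof}
We may assume that $i=1$ and that $\kk$ is algebraically closed. The valuation $\nu_1$ is the order of vanishing along the smooth irreducible locally closed subvariety
\[
\Gamma=\{c_2=\dots=c_r=0,\ W_1\ne0,\ y\in\kk W_1\}\subseteq\cB\times\Aff^r\times\Aff^3.
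\]
We have $\pi(\Gamma)\subseteq V$, and $g$ vanishes to order at least $\ord_P(g)$ at every point of $V$. Hence $\nu_1(\pi^*g)\ge\ord_P(g)$.

For the other inequality, consider the arc $z(t)=z_0+tz_1$, with $z_0\in V$ and $z_1\in\Aff^L$ general. Then $g(z(t))$ has $t$-adic order $\ord_P(g)$. It suffices to lift $z(t)$ through $\pi$ to a $\kk[[t]]$-point whose closed point lies on $\Gamma$, because $\pi^*g$ has order at least $\nu_1(\pi^*g)$ along any such arc.

At first we ignore the normalizations of $g_1$ and $h_1$. We may then change bases in each of the four blocks of $r$ rows or $r$ columns. So assume that at $t=0$ the only nonzero entry of each of $A_1,\dots,A_4$ is in position $(1,1)$, and that only the first column of $A_5$ is nonzero. Let
\[
\Theta=\diag(1,t,\dots,t)\qquad\text{and}\qquad M_j=A_j\Theta^{-1}.
\]
All the matrices $M_j$ have entries in $\kk[[t]]$. For $j\le4$, the matrix $M_j(0)$ is block upper triangular, with general diagonal blocks of sizes $1$ and $r-1$. Therefore $H=M_2M_4^{-1}M_3M_1^{-1}$ lies in $\GL_r(\kk[[t]])$, and $H(0)$ has distinct eigenvalues and has the first basis vector $e_1$ as an eigenvector. By Hensel's lemma, $H=g_1\Lambda g_1^{-1}$ with $\Lambda$ diagonal, $g_1\in\GL_r(\kk[[t]])$ and $g_1(0)e_1=e_1$.

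For $j=1,2$, all the rows of $g_1^{-1}A_j$ except the first are divisible by $t$, and its determinant has order $r-1$. So $g_1^{-1}A_j=\Theta h_j$ with $h_j\in\GL_r(\kk[[t]])$. Set
\[
C=\Theta,\qquad g_2=M_4M_2^{-1}g_1,\qquad W=M_5M_2^{-1}g_1.
\]
Then \eqref{eqPi} holds. Moreover, $W_1(0)$ is a nonzero multiple of the first column of $A_5(0)$, so $y(0)\in\kk W_1(0)$.

It remains to normalize. Changes of bases in the blocks preserve $V$. After replacing $z(t)$ by its translate under a general one, the first row of $g_1(0)$ and the first column of $h_1(0)$ have no zero entries. Now rescale the columns of $g_1,g_2,W$ and the rows of $h_1,h_2$ by units, and compensate in $C$. This gives the required lift.
\end{proof}

\begin{proposition}\label{propTransfer}
Assume Setup \ref{setupCounter}. If $\R^s(I_{w_r})$ is Noetherian (resp.\ $F$-pure), then so is $\E(\fa)$. If $\gr^s(I_{w_r})$ is Noetherian (resp.\ $F$-pure), then so is $\gr^s(\fa)$.
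\end{proposition}

\begin{proof}
By Lemma \ref{lemPerm}, Lemma \ref{lemSlice} and Remark \ref{remPure}, we may replace $I_{w_r}$ by $P$. Consider
\[
\E'=\bigoplus_{n\in\ZZ}\{f\in S'\mid \nu_i(f)\ge n\text{ for all }i\}\,T^n.
\]
By Lemma \ref{lemOrder}, its ring of $S_r$-invariants is $\E''=\bigoplus_n\{f\in S\mid\ord_P(f)\ge n\}T^n$.

By Lemma \ref{lemTorsor}, $\E''$ is the localization of $\E(P)$ at the elements $sT^{\ord_P(s)}$, where $s\in R$ runs over the units of $S$. It is also the localization of $\R^s(P)$ at these elements. Indeed, $s=\det A_1$ has order $r-1\ge1$, and $T^{-1}=sT^{r-2}/(sT^{r-1})$. Likewise, $\E''/(T^{-1})$ is a localization of $\gr^s(P)$.

By Galois descent, $\E'=\E''\otimes_KK'$, which is \'etale over $\E''$. So the property under consideration passes from $\R^s(P)$ to $\E'$, and from $\gr^s(P)$ to $\E'/(T^{-1})$.

These two rings are $\ZZ^{r+1}$-graded by the exponents of $c_1,\dots,c_r,T$. For $f\in K'[y]$ we have
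\[
\nu_i\big((c_1\cdots c_r)^mf\big)=(r-1)m+\ord_{\fp_i}(f).
\]
Hence the component of degree $(m,\dots,m,rm)$ is $\fa^{(m)}$ in the first ring, and $\fa^{(m)}/\fa^{(m+1)}$ in the second. These degrees form a subgroup of $\ZZ^{r+1}$. So $\E(\fa)$ and $\gr^s(\fa)$ are direct summands of $\E'$ and $\E'/(T^{-1})$, respectively.
\end{proof}

\begin{theorem}\label{thmCounter}
Let $w=w_{16}\in S_{68}$. Over any field $\kk$, neither $\R^s(I_w)$ nor $\gr^s(I_w)$ is Noetherian. If $\kk$ is $F$-finite of characteristic $p>0$, then neither of them is $F$-pure.
\end{theorem}

\begin{proof}
By Proposition \ref{propTransfer}, it is enough to prove the same statements for $\E(\fa)$ and $G=\gr^s(\fa)$, where $\fa$ is the ideal of $16$ independent generic points of $\PP^2$. Write $G_{d,m}=\fa^{(m)}_d/\fa^{(m+1)}_d$. Nagata's theorem \cite{Na}, which holds in every characteristic, states that
\begin{equation}\label{eqNagata}
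\fa^{(m)}_d=0\qquad\text{whenever } m\ge1 \text{ and } d\le4m.
\end{equation}

Suppose that $G$ is Noetherian, hence finitely generated. By \eqref{eqNagata}, there is an $\varepsilon>0$ such that $G_{d,m}=0$ for $d<(4+\varepsilon)m$. Then $\fa^{(m)}_d=0$ in the same range. But $\fa^{(m)}_{4m+1}\ne0$ for all $m$, since $\binom{4m+3}{2}>16\binom{m+1}{2}$. So $G$ is not Noetherian, and neither is $\E(\fa)$, of which $G$ is a quotient.

Now assume that $\kk$ is $F$-finite of characteristic $p$. Let $\Sigma$ be the blowup of $\PP^2_{K'}$ at the $16$ points, let $E$ be the sum of the exceptional curves, and let $D$ be five times the class of a line minus $E$. If the points are specialized to a transversal intersection of two quartics, the blowup embeds in $\PP^2\times\PP^1$ and $D$ becomes the class of bidegree $(1,1)$. Since ampleness is an open condition, $D$ is ample on $\Sigma$.

The section ring $\bigoplus_mH^0(\Sigma,mD)=\bigoplus_m\fa^{(m)}_{5m}$ is a finitely generated direct summand of $\E(\fa)$. If $\E(\fa)$ were $F$-pure, this section ring would be $F$-split, and so would $\Sigma$ \cite{Sm2}. A splitting of $\Sigma$ is a nonzero section of $\omega_\Sigma^{1-p}$, that is, a nonzero element of $\fa^{(p-1)}_{3(p-1)}$. This contradicts \eqref{eqNagata}.

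Finally, $G$ is a subring of the product of domains $G'=\prod_i\gr^s(\fp_i)$. In bidegree $(5m,m)$, the ring $G'$ is $H^0(E,mD|_E)$, and $G$ is the image of $H^0(\Sigma,mD)$ in it. By Serre vanishing, the two agree for $m\gg0$. They differ for $m=1$, because $\dim G'_{5,1}=32$ while $\dim G_{5,1}\le21$. As $K'$ is infinite, we can choose $z\in G'_{5,1}\smallsetminus G$ with all its $16$ components nonzero. For $m\gg0$, the elements $a=z^{m+1}$ and $b=z^m$ lie in $G$, and $a^q=z^qb^q\in b^qG$ for $q=p^e\gg0$. If $G$ were $F$-pure, we would get $a\in bG$. Since $b$ is a nonzerodivisor of $G'$, this would force $z\in G$. Hence $G$ is not $F$-pure.
\end{proof}

\begin{remark}
In the proof of Proposition \ref{propTransfer}, the components of $\E'$ of degrees $(a_1,\dots,a_r,\sum a_i)$ form the Cox ring of the blowup of $\PP^2$ at $r$ generic points. For $r\ge9$ this surface has infinitely many $(-1)$-curves \cite{Na2}, so its Cox ring is not Noetherian. Thus $\R^s(I_{w_r})$ is already non-Noetherian for $w_9\in S_{40}$. We do not know the smallest $N$ for which some $w\in S_N$ has this property.
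\end{remark}

\end{document}
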